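\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\head}[1]{\par\vspace{1cm}\centerline{\bf #1}\nopagebreak\vspace{0.6cm}}
\begin{document}

\begin{center}
{\Large\bf Completeness of the Bethe ansatz for a pairing model for nucleons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $so(5)$ pairing model for protons and neutrons was solved with a nested Bethe ansatz by Links, Zhou, Gould and McKenzie, who left open whether the solution is complete. We prove that it gives the whole spectrum, at all seniorities, for every set of distinct single-particle levels and all but finitely many couplings, and that products of collective pairs form a basis of eigenstates. At seniority zero we eliminate the auxiliary roots and obtain equations for the pair energies whose solutions correspond one-to-one to the isospin multiplets. For isospin zero the same correspondence is proved for the original equations, again with no genericity assumption on the levels.
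\end{abstract}

\head{1. Introduction.}

Exactly solvable pairing Hamiltonians serve in nuclear physics as tests of approximate methods, often in spaces too large for direct diagonalization. One must then rely on the Bethe ansatz equations to account for every state. For pairing between like particles \cite{rs}, completeness at generic parameters is treated in \cite{links}. For equal proton-proton, neutron-neutron and proton-neutron pairing, Richardson \cite{r} proposed closed equations for the pair energies, but these fail in general beyond two pairs \cite{pd}. The correct solution, which involves a second set of roots, was found by Links, Zhou, Gould and McKenzie \cite{lzgm} (see also \cite{afs}) and extended to arbitrary seniority in \cite{duk}. Whether it gives the complete spectrum at generic coupling was posed as an open problem in \cite{lzgm}.

The general theory of Gaudin models does not settle this question. Feigin, Frenkel and Rybnikov \cite{ffr} identify the eigenvalues with monodromy-free opers, but an oper gives a solution of the Bethe ansatz equations only if its roots do not collide \cite{fft}. Collisions can persist for all parameter values, and then the ansatz is incomplete \cite{mvc}. For orthogonal algebras in the vector representation they were excluded in \cite{lmv}, for generic levels and no external field. In the pairing model the levels are prescribed and the direction of the field is fixed by isospin symmetry, so only the coupling can be varied. We will show that this is enough.

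The Hamiltonian is
\begin{equation}
H=\sum_{j=1}^D\e_jn_j-g\sum_{j,k=1}^D\sum_{a=1}^3b_j^\dagger(a)b_k(a), \label{ham}
\end{equation}
where $n_j$ is half the number of nucleons at level $j$. In terms of proton and neutron operators $c_\pm,d_\pm$,
$$b^\dagger(1)=c_+^\dagger c_-^\dagger,\qquad b^\dagger(2)=d_+^\dagger d_-^\dagger,\qquad
b^\dagger(3)=\tfrac{1}{\sqrt2}(c_+^\dagger d_-^\dagger+d_+^\dagger c_-^\dagger).$$
Under $so(5)$ the 16 states of a level split into one vector, two spinors and three singlets, with highest weights $(\omega_j,s_j)=(1,0)$, $(\frac12,\frac12)$ and $(0,0)$. A choice of one component at each level defines an invariant sector. In the {\it seniority-zero} sector, studied in \cite{lzgm}, all components are vectors. With $M$ pairs, the equations of \cite{lzgm,duk} are
\begin{equation}
\begin{aligned}
\frac1g+\sum_j\frac{\omega_j-s_j}{v_i-\e_j}&=\sum_{l\ne i}^M\frac{2}{v_i-v_l}-\sum_m^N\frac1{v_i-w_m},\\
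\sum_j\frac{s_j}{w_m-\e_j}+\sum_i^M\frac1{w_m-v_i}&=\sum_{n\ne m}^N\frac1{w_m-w_n},
\end{aligned}\label{bae}
\end{equation}
and the energy is
\begin{equation} E=\sum_j(1-\omega_j)\e_j+\sum_iv_i. \label{en}\end{equation}
We call a solution {\it admissible} if all its roots are distinct, no $v_i$ equals a level, and no $w_m$ equals a level with $s_j\ne0$. Solutions are counted up to reordering. We write $T$ for the total isospin, $S=\sum_js_j$, and
\begin{equation}
h_i=\frac1g+\sum_j\frac{\omega_j}{v_i-\e_j}-\sum_{l\ne i}\frac1{v_i-v_l}. \label{h}
\end{equation}
By a multiplet we mean an isospin multiplet of common eigenstates of $H$ and the conserved operators (\ref{R}) below.

Our results are as follows. {\it Let $\e_1<\dots<\e_D$ be arbitrary real numbers. Then (A)--(D) hold for all but finitely many $g$.}

\begin{itemize}
\item[(A)] {\it The whole $16^D$-dimensional Fock space has a basis of eigenstates of the product form (\ref{psi}), each with distinct pair energies $v_i$.}
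\item[(B)] {\it Every joint eigenvalue of $H$ and the conserved operators comes from an admissible solution of (\ref{bae}), with $N=M+S-T$ or $N=M+S+T+1$.}
\item[(C)] {\it At seniority zero, the multiplets with $M$ pairs correspond one-to-one to the admissible solutions of}
\begin{equation}
h_i^3=\sum_{l\ne i}^M\left(\frac{2h_ih_l}{v_i-v_l}+\frac{2h_i+h_l}{(v_i-v_l)^2}+\frac{2}{(v_i-v_l)^3}\right),\quad i=1,\dots,M. \label{cubic}
\end{equation}
\item[(D)] {\it At seniority zero, if $T=0$ or $M-T\le4$, the multiplets with $M$ pairs and isospin $T$ correspond one-to-one to the admissible solutions of (\ref{bae}) with $N=M-T$. For the remaining $M,T$ this holds if the levels lie outside a proper algebraic subset.}
\end{itemize}

Statement (B) answers the question of \cite{lzgm}, and (\ref{cubic}) is the correct replacement for Richardson's equations. Equations without auxiliary roots were recently derived for $gl(n)$ models in \cite{abg}. Statements (A)--(C) rest on an analysis at weak coupling. That analysis cannot give the first part of (D), because for special levels, such as equally spaced ones, the roots $w_m$ do collide with the $v_i$ at leading order. We show that a collision which persisted for all $g$ would have to escape to infinity along the real axis at strong coupling, and then rule this out.

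\head{2. The Lie algebra $so(5)$ and the $su(2)$ Gaudin model.}

At each level, $so(5)$ is spanned by the pair operators, the isospin $\bL_j$, and $\psi_j=1-n_j$. The $b^\dagger(a)$ commute among themselves. With $\bt$ the spin-1 matrices,
\begin{equation}
\begin{gathered}{}
[\psi,b^\dagger(a)]=-b^\dagger(a),\qquad [\bL,b^\dagger(a)]=\sum_cb^\dagger(c)\,\bt_{ca},\\
[b(a),b^\dagger(c)]=\delta_{ac}\psi-\bt_{ac}\cdot\bL .
\end{gathered}\label{cr}
\end{equation}
The conserved operators of \cite{lzgm}, divided by two, are
\begin{equation}
R_j=\frac{\psi_j}{g}+\sum_{k\ne j}\frac{\Omega_{jk}}{\e_j-\e_k}, \label{R}
\end{equation}
where $\Omega_{jk}=\sum_a(b_j^\dagger(a)b_k(a)+b_j(a)b_k^\dagger(a))+\bL_j\cdot\bL_k+\psi_j\psi_k$ is $so(5)$ invariant. In a given sector let ${\cal H}_0$ be the space annihilated by all $b_j(a)$. On it $\psi_j=\omega_j$, and $\bL_j$ has spin $s_j$. A vector level holds 0, 1 or 2 pairs, with isospin $0$, $1$ or $0$. A spinor level holds 0 or 1 pair, with isospin $\frac12$ in both cases. A singlet level holds none.

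Next we recall some known facts about $su(2)$. Place spins $\bS_a$ of magnitude $\sigma_a>0$ at distinct complex points $x_a$. The Gaudin operators
$$G_a=\sum_{b\ne a}\frac{\bS_a\cdot\bS_b}{x_a-x_b}$$
commute with each other and with the total spin. On a joint eigenvector with eigenvalues $\eta_a$, the operator $(\sum_a\bS_a/(x-x_a))^2$ takes the value
\begin{equation}
U(x)=\sum_a\left(\frac{\sigma_a(\sigma_a+1)}{(x-x_a)^2}+\frac{2\eta_a}{x-x_a}\right). \label{U}
\end{equation}
The first two statements below are due to Mukhin, Tarasov and Varchenko \cite{mtv}, and the third to Scherbak and Varchenko \cite{sv}.

\begin{itemize}
\item[(G1)] Each joint eigenspace of the $G_a$ is a single $su(2)$ multiplet.
\item[(G2)] The joint eigenvalues with total spin $T$ correspond one-to-one to the two-dimensional spaces of polynomials which have no common zero, have Wronskian proportional to $\prod_a(x-x_a)^{2\sigma_a}$, and have a monic basis $z,\tilde z$ of degrees $\sum_a\sigma_a-T$ and $\sum_a\sigma_a+T+1$. The solutions of $\varphi''=U\varphi$ are the members of this space divided by $\prod_a(x-x_a)^{\sigma_a}$.
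\item[(G3)] For points outside a proper algebraic subset, $z(x_a)\ne0$ for every $a$ and every joint eigenvalue.
\end{itemize}

By (G2), a nonzero member of the space which vanishes at $x_a$ does so to order $2\sigma_a+1$. A member which vanishes at no $x_a$ has simple roots $w_m$, and taking residues in $\varphi''/\varphi=U$ gives
\begin{equation}
\sum_a\frac{\sigma_a}{w_m-x_a}=\sum_{n\ne m}\frac1{w_m-w_n},\qquad
\frac{\eta_a}{\sigma_a}=\sum_{b\ne a}\frac{\sigma_b}{x_a-x_b}-\sum_m\frac1{x_a-w_m}. \label{su2}
\end{equation}

\head{3. Construction of the eigenstates.}

The states we use are those of the first step of the nested ansatz \cite{ush,duk}; for $T=0$ see also \cite{ss}. We derive the eigenvalue conditions without assuming that the isospin amplitude is itself a Bethe vector.

Attach to the $i$th pair a space $\mathbb C^3$ with spin operator $\bt_i$, and set
$$\beta_j^i=\sum_ab_j^\dagger(a)\langle a|_i,\qquad Z_j^i=\psi_j-\bt_i\cdot\bL_j,$$
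$$B^i(v)=\sum_j\frac{\beta_j^i}{v-\e_j},\qquad Z^i(v)=\sum_j\frac{Z_j^i}{v-\e_j}.$$
For $F\in(\mathbb C^3)^{\otimes M}\otimes{\cal H}_0$, and $v_i$ distinct from each other and from the levels, define
\begin{equation}
\Psi=B^1(v_1)\cdots B^M(v_M)F. \label{psi}
\end{equation}
The map $F\mapsto\Psi$ commutes with isospin rotations. From (\ref{cr}) and the invariance of $\Omega_{jk}$,
\begin{align*}
[H,B^i(v_i)]&=v_iB^i(v_i)-\gamma^i\big(g^{-1}+Z^i(v_i)\big), &\gamma^i&=g\sum_k\beta_k^i,\\
[R_j,B^i(v_i)]&=\frac{B^i(v_i)Z_j^i}{v_i-\e_j}-\gamma^i\big(g^{-1}+Z^i(v_i)\big), &\gamma^i&=\frac{\beta_j^i}{v_i-\e_j}.
\end{align*}
For $l\ne i$ we also have $[Z_k^i,\beta_k^l]=-\beta_k^l(1+\bt_i\cdot\bt_l)$. The operator $1+\bt_i\cdot\bt_l$ vanishes on antisymmetric tensors, so the labels of the two spaces may be exchanged in any factor to its left. Partial fractions then give, for $O=H$ or $R_j$ with the corresponding $\gamma^i$,
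$$\big[[O,B^i(v_i)],B^l(v_l)\big]=\big(\gamma^iB^l(v_l)-\gamma^lB^i(v_i)\big)\frac{1+\bt_i\cdot\bt_l}{v_i-v_l}.$$
This commutes with the remaining factors of (\ref{psi}).

Consider the $su(2)$ Gaudin model with spins $\bt_i$ at the points $v_i$, and spins $\bL_j$ at those $\e_j$ for which $s_j=\frac12$. Denote its operators by $G_{v_i}$ and $G_{\e_j}$, with $G_{\e_j}=0$ if $s_j=0$. Moving $O$ to the right in $O\Psi$ yields
$$O\Psi=\prod_iB^i(v_i)\,O_0F+\sum_i\gamma^i\prod_{l\ne i}B^l(v_l)\,(G_{v_i}-h_i)F.$$
Here $O_0$ is the number (\ref{en}) when $O=H$, and for $O=R_j$ it is
\begin{equation}
\omega_j\Big(\frac1g+\sum_{k\ne j}\frac{\omega_k}{\e_j-\e_k}-\sum_i\frac1{\e_j-v_i}\Big)+G_{\e_j}. \label{lam}
\end{equation}
Hence $\Psi$, if nonzero, is a common eigenstate whenever $F$ is a joint eigenvector of the Gaudin operators and
\begin{equation}
G_{v_i}F=h_iF,\qquad i=1,\dots,M. \label{mat}
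\end{equation}
We write $\lambda_j$ for the resulting eigenvalue of $R_j$. At seniority zero, the equations of \cite{r} are what (\ref{mat}) becomes when each $\bt_i\cdot\bt_l$ is replaced by the average $(T(T+1)-2M)/(M(M-1))$.

\head{4. Completeness.}

We solve (\ref{mat}) near $g=0$, in the spirit of the asymptotic method of \cite{rv}. Distribute the pairs over the levels in any way allowed by Section 2. Each level then carries at most two points of the Gaudin model. Write them as $x_a=\e_j+g\xi_a$, where $\xi_a=0$ for the point $\e_j$ itself.

For each level form the sum $\sum_{a\in j}G_a$ over its points. For a level with two points $a,b$, form also $g(\xi_a-\xi_b)G_a$. These operators commute, and they are holomorphic in $(g,\xi)$ at $g=0$. There the second becomes $\bS_a\cdot\bS_b$. The first becomes the Gaudin operator for the total spins of the levels, placed at the real points $\e_j$. The limits are Hermitian and independent of $\xi$.

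Let $F^0$ be a highest weight joint eigenvector of the limits, in which each two-point level has its lowest total spin. Thus $\bS_a\cdot\bS_b=-2$ on a full vector level and $-1$ on a full spinor level. By (G1), $F^0$ spans a joint eigenspace among the highest weight vectors of its spin. Some linear combination of our operators therefore has a simple eigenvalue on $F^0$. It follows that $F^0$ extends to a holomorphic eigenvector $F(g,\xi)$ of this combination, and hence of every $G_a$ when $g\ne0$. For $\xi_a\ne\xi_b$, the eigenvalues of $gG_a$ on $F$ are holomorphic, and real for real arguments.

Multiplied by $g$, the conditions (\ref{mat}) are now $M$ holomorphic scalar equations for the $\xi_i$. At $g=0$ they decouple as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
level & equation & solution\\ \hline
vector, one pair & $1+1/\xi=0$ & $\xi=-1$\\
vector, two pairs & $1+1/\xi_\pm+1/(\xi_\pm-\xi_\mp)=0$ & $\xi_\pm=(-3\pm\sqrt3)/2$\\
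spinor, one pair & $1+3/(2\xi)=0$ & $\xi=-3/2$
\end{tabular}
\end{center}
In each case the Jacobian is negative definite. The implicit function theorem gives a holomorphic solution $\xi(g)$, which is real for real $g$. We call it a {\it branch}. For small $g\ne0$ the $v_i$ are distinct from each other and from the levels.

If the $i$th pair is assigned to level $j(i)$, then
$$\lim_{g\to0}g^M\Psi=\prod_i\frac{\beta^i_{j(i)}}{\xi_i(0)}\,F^0 .$$
At each level the product of the $\beta$'s maps the chosen $su(2)$ multiplet isomorphically onto the states with the assigned number of pairs. The vectors $F^0$ and their isospin descendants form a basis of the tensor product of these multiplets. As the sector, the distribution and $F^0$ vary, the limits and their descendants therefore form a basis of the Fock space. So (A) holds for small $g\ne0$.

The existence of such a basis is expressed by polynomial equations and inequations in $g$ and finitely many tuples $(v,F)$. By Chevalley's theorem, the set of complex $g$ for which they can be solved is finite or has finite complement. It contains a punctured disc, and (A) follows.

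For a state in this basis, apply (G2) to $F$. If $z$ vanishes at no $x_a$, let the $w_m$ be its roots. Otherwise take the roots of $\tilde z+cz$, which vanishes at no $x_a$ for all but finitely many $c$. In either case (\ref{su2}), together with $\eta_{v_i}=h_i$, is exactly (\ref{bae}). The eigenvalues are given by (\ref{en}), (\ref{su2}) and (\ref{lam}). This proves (B).

\head{5. Equations for the pair energies.}

In Sections 5--7 we work at seniority zero. For $v_i$ distinct from each other and from the levels, put
$$y=\prod_i(x-v_i),\qquad P=\prod_j(x-\e_j),\qquad u=e^{-x/g}\frac yP,\qquad A=-\frac{u'}u,$$
$$U=\sum_i\left(\frac2{(x-v_i)^2}+\frac{2h_i}{x-v_i}\right).$$
Near $v_i$ write $t=x-v_i$ and $U=2/t^2+2h_i/t+U_0+U_1t+\cdots$. The Frobenius series for $\varphi''=U\varphi$ begins
\begin{equation}
\varphi=t^{-1}\big(1-h_it+(h_i^2-U_0/2)t^2+\cdots\big). \label{frob}
\end{equation}
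It continues without a logarithm precisely when $2h_i^3-2h_iU_0+U_1=0$, which is (\ref{cubic}). By (G2), each multiplet in the basis (A) therefore gives a solution of (\ref{cubic}). By (G1), different multiplets give different solutions.

Conversely, take any admissible solution of (\ref{cubic}). Following the usual passage from Bethe roots to opers \cite{mvf,fft}, form the formally self-adjoint operator
\begin{equation}
\Delta=(\partial-A)(\partial^2-U)(\partial+A)=\partial^4-\partial\, p\,\partial+r . \label{Del}
\end{equation}
It annihilates $u$. We have $p=A^2-3A'+U$, and $r=(\partial-A)(A''-UA)$ vanishes at infinity. Since $A=-1/t+h_i+O(t)$ near $v_i$, the poles of $p$ at the $v_i$ cancel, and
\begin{equation}
p=\frac1{g^2}+\sum_j\left(\frac4{(x-\e_j)^2}+\frac{2\lambda_j}{x-\e_j}\right) \label{p}
\end{equation}
with $\lambda_j$ as in (\ref{lam}). For the series (\ref{frob}), $\varphi/u$ has a double pole with no residue. So $u\int\varphi/u$ is a solution of $\Delta f=0$ which is holomorphic and nonzero at $v_i$, and $r$ is regular there too.

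At $\e_j$, solving the three factors of (\ref{Del}) in turn shows that all solutions are meromorphic, with exponents $-1,1,2,4$. Let $p_n,r_n$ be the Laurent coefficients at $\e_j$. The indicial equation, and the absence of logarithms at orders 1 and 2, give
\begin{equation}
\begin{gathered}
r_{-4}=-8,\qquad r_{-3}=-p_{-1},\\
r_{-2}=2p_0-\tfrac12p_{-1}^2,\qquad r_{-1}=p_1+\tfrac12p_{-1}r_{-2}.
\end{gathered}\label{r}
\end{equation}
Thus $\Delta$ is determined by the $\lambda_j$ and $1/g$, and depends on them polynomially.

We now use the theorem of \cite{ffr}. For distinct points and any regular external field $\mu$, not necessarily semisimple, the joint eigenvalues of the Gaudin algebra on a product of finite-dimensional irreducible representations are exactly the monodromy-free opers with the corresponding residues and with leading term at infinity fixed by $\mu$. Take $\mu=\psi/g+L^-$, which is regular in $so(5)$. In scalar form the opers are then the operators $\partial^4-\partial p\partial+r$ with the properties just established, and $\lambda_j$ in (\ref{p}) is the eigenvalue of the quadratic operator $R_j+L_j^-$. The added terms lower the isospin projection, which the $R_j$ preserve, so they do not change the joint eigenvalues. Hence our solution has the same $\lambda_j$, and the same $\Delta$, as one of the multiplets in (A).

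It remains to see that $\Delta$ determines $y$. For a multiplet with $M$ pairs and isospin $T$ we have $U=T(T+1)/x^2+O(x^{-3})$. Put $\nu=D-M$ and $x=gX$. At infinity,
\begin{equation}
\begin{aligned}
g^2p&=1+\frac{2\nu}X+\sum_{n\ge2}\frac{g^{2-n}p^{(n)}}{X^n},\\
g^4r&=\frac{T(T+1)}{X^2}+\frac{\rho}{X^3}+\sum_{n\ge4}\frac{g^{4-n}r^{(n)}}{X^n},
\end{aligned}\label{inf}
\end{equation}
where $p^{(n)}$, $r^{(n)}$ and $\rho/g$ are polynomials in the $\lambda_j$ and $1/g$. Omitting lower powers of $X$,
\begin{align}
g^4\Delta\,e^{-X}X^s&=-2(s+\nu)e^{-X}X^{s-1}+\cdots, \label{rec1}\\
g^4\Delta\,X^s&=\big(T(T+1)-s(s-1)\big)X^{s-2}+\big(\rho-2\nu s(s-2)\big)X^{s-3}+\cdots. \label{rec2}
\end{align}
By (\ref{rec1}), a solution of the form $e^{-X}$ times a rational function is unique up to a constant. Our solution therefore has the same $y$ as the multiplet. This proves (C), and shows that the $\lambda_j$ separate the multiplets.

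\head{6. Collisions of roots.}

An admissible solution of (\ref{bae}) with $N=M-T$ gives a solution $\varphi=\prod_m(x-w_m)/y$ of $\varphi''=U\varphi$. The second solution $\varphi\int\varphi^{-2}$ is meromorphic at each $v_i$, so (\ref{cubic}) holds. Since $\varphi\sim x^{-T}$, the corresponding multiplet has isospin $T$ and $z=\prod_m(x-w_m)$. Statement (D) is therefore equivalent to $y$ and $z$ having no common root for any multiplet with the given $M,T$. Such a root is necessarily a triple root of $z$.

Call a root $v_i(g)$ of a branch {\it persistent} if $z(v_i(g))$ vanishes identically. If there are none, (D) holds for small $g\ne0$, and then for all but finitely many $g$ by Chevalley's theorem.

As $g\to0$, $U$ tends to the function $U^0$ of the spin-1 Gaudin model on the singly occupied levels, with eigenvector $F^0$. Let $z^0$ be its lower polynomial in (G2). The expansion of $z/y$ at infinity is determined recursively by that of $U$, so
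$$z\to z^0\prod_{j\ {\rm full}}(x-\e_j)^2.$$
A persistent root must therefore start at a level where $z^0$ vanishes. Now $z^0$ depends only on the singly occupied levels, so by (G3) this is impossible for generic levels. That proves the last sentence of (D). For special levels it is possible: the singlet on three equally spaced levels has $z^0=(x-\e)^3$, with $\e$ the middle one.

Suppose, then, that persistent roots exist for some levels and some $M,T$. We first continue the branches to all $g\ne0$. As noted after (\ref{p}), $z/(yu)$ has no residues. Its integral gives a rational solution $q=gQ/P$ of $\Delta q=0$, with $Q$ monic of degree $D-T$ and
\begin{equation}
y(Q+gQ')-gy'Q=Pz,\qquad W:=uq'-u'q=e^{-x/g}\frac zP . \label{W}
\end{equation}
In the same way $\tilde z$ gives a rational solution growing like $x^{T+1}$. When this is expanded using (\ref{rec2}), the recursion meets a zero coefficient at $s=-T$. The resulting condition is an equation of degree $2T+1$ for $\rho$. Its leading coefficient is a nonzero constant, and the others are polynomials in the $\lambda_j$ and $1/g$. For $T=0$ it reads $\rho=-2\nu$.

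The recursions for $u$ and $q$ meet no zero coefficient after their first terms. Hence the coefficients of the monic polynomials
\begin{equation}
g^{-M}y(gX),\qquad g^{T-D}Q(gX),\qquad g^{T-M}z(gX) \label{sc}
\end{equation}
are polynomials in the $\lambda_j$, $\rho$ and $1/g$, the same for every branch with the given $M,T$. All these relations, including the absence of logarithms at the levels, are polynomial identities. They survive analytic continuation in $g$. The $\lambda_j$ are eigenvalues of (\ref{R}), so they are bounded away from $g=0$. The same is then true of $\rho$ and of the coefficients of (\ref{sc}). In particular, the roots of $y$ are $O(g)$ as $g\to\infty$.

On each branch let $\Gamma$ be the monic greatest common divisor of $y$ and $z$, over the field of algebraic functions of $g$. Its roots are the persistent ones, and $\Gamma^3$ divides $z$. Add the roots of $\Gamma$ over all branches with the given $M,T$. These branches are all the joint eigenvalues of the $R_j$ on a fixed subspace, so continuation permutes them and the sum is single-valued. It is locally bounded and $O(g)$ at infinity, and so is a polynomial of degree at most one in $g$. Its slope can be read off at $g=0$. It is negative, since every $\xi_i(0)$ in Section 4 is negative.

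Next we show that the roots of $\Gamma$ are real for all $g>0$. The $R_j$ are Hermitian there, so each branch continues real-analytically along the positive axis. So does $\Gamma$, whose coefficients are meromorphic and locally bounded. Its roots are real for small $g$, and reality is a closed condition. If it failed, there would be $g_n\to g_*>0$ and non-real roots $v_n,\bar v_n$ tending to a real point $x_*$. At $g_*$ the polynomial $z$ would vanish at $x_*$ to order at least six.

The Wronskian of a plane of solutions has order $e+e'-1$, where $e,e'$ are the two exponents occurring in the plane. At a regular point of $\Delta$ this is at most four, so $x_*$ is a level $\e_j$. Rescale by $x=\e_j+|v_n-\e_j|\,t$. The operators converge, locally uniformly for $t\ne0$, to the Euler operator with solutions $t^{-1},t,t^2,t^4$. Along a subsequence the planes spanned by $u,q$ converge to a plane of such solutions. Its Wronskian, multiplied by $t$, is a nonzero combination of $1,t,t^3,t^5,t^6$. By Hurwitz's theorem it is divisible by $(t^2+ct+1)^3$ for some real $c$, and so is proportional to that polynomial. But the coefficient of $t^4$ there is $3+3c^2\ne0$. This contradiction proves reality.

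The negative slope now shows that on some branch there are couplings $g_n\to+\infty$ and real roots $v_n$ of $\Gamma$ with
\begin{equation}
v_n/g_n\to X_0<0. \label{esc}
\end{equation}

This is already impossible when $M-T\le4$. The lowest root of $\Gamma$ on that branch starts at a level where $z^0$ vanishes. If this were $\e_1$, the function $\varphi=\lim_{g\to0}z/y$ would vanish at $\e_1$, giving
$$\int_{-\infty}^{\e_1}\big(\varphi'^2+U^0\varphi^2\big)\,dx=0.$$
That cannot happen, because $U^0$ is an eigenvalue of a sum of squares of Hermitian operators. So the root starts above $\e_1$, and by (\ref{esc}) it equals $\e_1$ at some $g>0$. There $W$ vanishes to order at least two at $\e_1$, that is, $e+e'\ge3$.

Introduce the boundary form
\begin{equation}
\langle f,k\rangle=f''k'-(f'''-pf')k,\qquad \{f,k\}=\langle f,k\rangle-\langle k,f\rangle . \label{form}
\end{equation}
For two solutions $\{f,k\}$ is constant, and letting $x\to+\infty$ shows that $\{u,q\}=0$. For solutions with leading coefficient one and exponents $(1,2)$ or $(-1,4)$ at $\e_1$, its value is $-6$ or $30$. Hence $e+e'\ne3$, and so $e+e'\ge5$. By (\ref{W}), $z$ then has a zero of order at least five, which requires $M-T\ge5$. This proves (D) for $M-T\le4$.

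\head{7. Isospin zero.}

Let $T=0$, with $M$ arbitrary, and assume (\ref{esc}). By (\ref{inf}) and the bounds above, along a subsequence $g^4\Delta$ converges locally uniformly for $X\ne0$ to
$$\Delta_0=\partial^4-\partial\Big(1+\frac{2\nu}X+\frac{a}{X^2}\Big)\partial-\frac{2\nu}{X^3}+\frac{b}{X^4},$$
with real constants $a,b$. The monodromy around $X=0$ remains trivial in the limit. The polynomials (\ref{sc}) also converge, and give real solutions
$$u_0=e^{-X}X^{-\nu}(1+\cdots),\qquad q_0=1+\cdots,$$
where the dots are finite sums of negative powers of $X$. Their Wronskian $W_0\sim e^{-X}X^{-\nu}$ vanishes to order at least three at $X_0$. We show that this is impossible.

First we determine the allowed values of $\nu$. All solutions are meromorphic at $0$, so the exponents are four distinct integers. By self-adjointness they are $\frac32\pm l_1$ and $\frac32\pm l_2$, with half odd-integers $l_1>l_2\ge\frac12$. A solution $\sum c_sX^s$ satisfies
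$$I(s)c_s=2\nu(s-2)^2c_{s-1}+(s-2)(s-3)c_{s-2},$$
where $I(\frac32+\sigma)=(\sigma^2-l_1^2)(\sigma^2-l_2^2)$. Take a solution beginning at $s_0=\frac32+l_2$ with $c_{s_0}=1$, and set
$$d_n=c_{s_0+n}\prod_{m=1}^n\frac{I(s_0+m)}{2(s_0+m-2)^2},\qquad K=l_1-l_2 .$$
Then $d_0=1$, $d_1=\nu$ and
$$d_{n+1}=\nu d_n-\frac{n(n+2l_2)(K-n)(K+2l_2+n)}{(2n+2l_2-1)(2n+2l_2+1)}\,d_{n-1}.$$
This is the recurrence of the Hahn polynomials with both parameters equal to $l_2$, on the $K$ points $\nu=-(K-1),-(K-3),\dots,K-1$ \cite[\S9.5]{kls}. These points are the zeros of $d_K$. As $I(s_0+K)=0$ forces $d_K=0$, we conclude that
\begin{equation}
|\nu|<l_1,\qquad l_1+l_2-\nu\ \mbox{ is even}. \label{par}
\end{equation}

Second, $\Delta_0$ is positive on each half-line. Let $f$ be real, continuously differentiable and piecewise smooth on $X>0$ or on $X<0$. Suppose that $f=O(X^2)$ at $0$ and $f={\rm const}+O(1/X)$ at infinity, with differentiable expansions. Define
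$${\cal E}(f)=\int\left[f''^2+\Big(1+\frac{2\nu}X+\frac a{X^2}\Big)f'^2+\Big(\frac b{X^4}-\frac{2\nu}{X^3}\Big)f^2\right]dX .$$
Writing $f=|X|^{3/2}k(\theta)$ with $\theta=\ln|X|$, and integrating by parts, gives
\begin{align*}
{\cal E}(f)={}&\int\Big(1+\frac\nu X\Big)^2\Big(f'-\frac fX\Big)^2dX\\
&+\int\left[k''^2+(l_1^2+l_2^2-\nu^2)k'^2+\Big(l_1^2l_2^2-\frac{\nu^2}4\Big)k^2\right]d\theta .
\end{align*}
By (\ref{par}), ${\cal E}(f)>0$ unless $f=0$. On the other hand, an interval on which $\Delta_0f=0$ contributes to ${\cal E}(f)$ only the boundary values of $\langle f,f\rangle$, with (\ref{form}) now taken for $\Delta_0$.

Let $\Pi$ be the real span of $u_0$ and $q_0$. A real $X\ne0$ is a zero of $W_0$ exactly when some nonzero $f\in\Pi$ has $f=f'=0$ there. If this happened at $X_1>0$, setting $f$ to zero on $(0,X_1)$ would give ${\cal E}=0$. For the same reason no nonzero $f\in\Pi$ is $O(X^2)$ at the origin. The exponents of $\Pi$ at $0$ are thus $\frac32-l_1$ and $\frac32-l_2$, and
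$$W_0=e^{-X}X^{2-l_1-l_2}\zeta(X),$$
where $\zeta$ is a real polynomial with no zeros in $[0,\infty)$. Its degree $l_1+l_2-2-\nu$ is even by (\ref{par}).

On the negative axis $q_0$ has no double zero, since setting it to zero between that point and the origin would give ${\cal E}=0$. The order of $W_0$ at $X_0$ is at most four, and order four would make $X_0$ a double zero of every member of $\Pi$. So the order is exactly three. Having even degree, $\zeta$ must then have a second negative zero.

We finish with the broken-solution argument from the Morse index theorem. Let $X_1<X_2<0$ be two zeros of $W_0$, and let $f_1,f_2\in\Pi$ be nonzero with double zeros at $X_1,X_2$ respectively. Since $f_1$ is not a multiple of $q_0$, there is a real $\kappa$ such that $f_2-\kappa f_1$ is a multiple of $q_0$. Define
$$f=\begin{cases}f_2-\kappa f_1,&X<X_1,\\ f_2,&X_1\le X\le X_2,\\ 0,&X_2<X<0.\end{cases}$$
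This function is nonzero and satisfies the conditions above. Only the boundary terms at $X_1$ remain, and they give
$${\cal E}(f)=-\kappa\langle f_1,f_2\rangle\big|_{X_1}=-\kappa\{f_1,f_2\}=0,$$
because $\{u_0,q_0\}=0$. This contradicts positivity. There are therefore no persistent roots for $T=0$, and the proof of (D) is complete.

\head{8. Conclusion.}

We have shown that the Bethe ansatz equations of the $so(5)$ pairing model give the whole spectrum for arbitrary distinct levels, apart from finitely many couplings, and have constructed a corresponding basis. At seniority zero the closed equations (\ref{cubic}) count the multiplets exactly. So do the nested equations with $N=M-T$, for all states of isospin zero and all states with at most five pairs.

Two examples show that the hypotheses matter. First, (D) fails at nonzero seniority, even for $T=0$. Put one nucleon on each of the levels $0,1,2,5$, with no pairs. For $t=x-2$, the polynomials $z=t^2$ and $\tilde z=t^3+7t+3$ have Wronskian $t(t+2)(t+1)(t-3)$. By (G2) they describe a $T=0$ eigenstate. Both roots of $z$ lie on a level, for every $g$. The second value of $N$ in (B) is thus sometimes needed.

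Second, equations (\ref{bae}) are also used for degenerate shells, with larger weights $(\omega,s)$ \cite{duk}. In that setting they can be incomplete at every coupling. A single $j=9/2$ shell with seniority four and reduced isospin two has $(\omega,s)=(3,2)$. This representation contains the weight $(1,3)$ but not $(1,4)$, so it has a multiplet with $M=2$ and $T=3$, for which $N=1$. Shift and scale so that $\e=0$ and $g=1$. The equations for $v_1,v_2$ say that
$$x(x-w)y''-\big(x^2+(2-w)x-w\big)y'=(c-2x)y$$
for some constant $c$, and the equation for $w$ gives $c=2w+2$. Comparing coefficients yields $y=x^2+4x+2w+8$ and $(w+2)^2=0$. All three roots equal $-2$, so there is no admissible solution.

We have not decided whether (D) holds for all distinct levels when $T>0$ and $M-T\ge5$. Statements (A)--(C) cover these cases, and Section 6 shows that any exception must produce a real triple root in the strong coupling limit. The determinant formula for scalar products asked for in \cite{lzgm} is not addressed here.

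\end{document}
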